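\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=$(\mathrm{\roman*})$, topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
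\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\sn}{\smallskip\noindent}

\title[Zero-cycles and the Galois symbol]{Zero-cycles and the Galois symbol for ordinary elliptic curves over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_1$ and $E_2$ be elliptic curves with good ordinary reduction over a $p$-adic field $k$. By a theorem of Raskind and Spiess, the Albanese kernel of $E_1\times E_2$ is the direct sum of a finite group and a divisible group. Using a refinement of the Galois symbol, we determine the finite group for every $k$ and every $p$. Somekawa's injectivity conjecture turns out to hold when the reductions are isogenous, and to fail in general. We also construct abelian surfaces and K3 surfaces with good ordinary reduction which carry a zero-cycle that is orthogonal to the whole Brauer group but is not divisible by $p$.
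\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a finite extension of $\Q_p$ with residue field $\F$, and let $X=E_1\times E_2$ be a product of two elliptic curves over $k$. The degree and the Albanese map give a decomposition
\[
\CH_0(X)\simeq \Z\oplus X(k)\oplus T(X).
\]
The \textbf{Albanese kernel} $T(X)$ is isomorphic to the Somekawa $K$-group $K(k;E_1,E_2)$ (\cite[Corollary 2.4.1]{RS00}). On this summand, the cycle map $\CH_0(X)/N\to H^4_{\et}(X,\mu_N^{\otimes 2})$ is the \textbf{Galois symbol map}
\begin{equation}\label{eq:sN}
s_N\colon K(k;E_1,E_2)/N\to H^2(k,E_1[N]\otimes E_2[N])
\end{equation}
followed by the inclusion of a direct summand (\cite[Proposition 2.4]{Yam05}). Somekawa's conjecture \cite{Som90} predicts that $s_N$ is injective. A weaker question is whether the left kernel of the \textbf{Brauer--Manin pairing} $\CH_0(X)\times \Br(X)\to \Q/\Z$ is divisible (\textit{cf.}\ \cite{CT95}, \cite{Yam05}).

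Suppose now that $E_1$ and $E_2$ have good ordinary reductions $\ol{E}_1$ and $\ol{E}_2$. For every $n$ we have the connected-\'etale sequences
\begin{equation}\label{seq:ce}
0\to E_i[p^n]^{\circ}\to E_i[p^n]\to E_i[p^n]^{\et}\to 0\qquad (i=1,2).
\end{equation}
Raskind and Spiess proved that $K(k;E_1,E_2)$ is the direct sum of a finite group and a divisible group (\cite[Theorem 4.5]{RS00}). The map $s_N$ is injective if the $N$-torsion points of both curves are rational (\cite[Remark 4.5.8]{RS00}, \cite{Hir16}). Murre and Ramakrishnan \cite{MR09} treated $s_p$ for $E_1=E_2$ and odd $p$. Gazaki and Leal \cite{GL22} gave sufficient conditions for the injectivity of all $s_{p^n}$, and showed that these conditions hold after a finite extension of $k$. Our main result computes the finite group over $k$ itself, with no hypothesis on the torsion points.

\begin{thm}\label{thm:main}
Let $E_1,E_2$ be elliptic curves over $k$ with good ordinary reduction. Put $H=G_k$ if $\ol{E}_1$ and $\ol{E}_2$ are isogenous over $\F$, and let $H$ be the inertia group $I_k$ otherwise. Let $m$ be the largest integer $n\ge 0$ such that
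\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item $E_1[p^n]^{\circ}\simeq E_2[p^n]^{\et}$ as $G_k$-modules, and
\item both sequences \eqref{seq:ce} split as sequences of $H$-modules.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $K(k;E_1,E_2)$ is the direct sum of $\Z/p^m$ and a divisible group.
\item If the Frobenius traces of $\ol{E}_1$ and $\ol{E}_2$ are equal, or are incongruent modulo $p$, then $s_N$ is injective for all $N\ge 1$.
\item For $1\le n\le m$, the map $s_{p^n}$ is injective if and only if both sequences \eqref{seq:ce} split as sequences of $G_k$-modules.
\end{enumerate}
\end{thm}

The integer $m$ exists because (a) forces $\mu_{p^n}\subset k^{\ur}$. In the case left out of (ii), both questions above have a negative answer.

\begin{thm}\label{thm:ex}
Assume that $\mu_p\subset k$ and $(p-1)^2\le 4\,\#\F$.
\begin{enumerate}
\item There are elliptic curves $E_1,E_2$ over $k$ with good ordinary reduction such that $K(k;E_1,E_2)/p\simeq \Z/p$ and $s_p=0$.
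\item If $k\neq \Q_2$, they can be chosen so that $s_N=0$ for all $N\ge 1$. Then $T(X)$ is not $p$-divisible, but it is orthogonal to $\Br(X)$.
\item If $p$ is odd, there are a K3 surface $Y$ over $k$ with good ordinary reduction and a class in $\CH_0(Y)$ which is not divisible by $p$ and is orthogonal to $\Br(Y)$.
\end{enumerate}
\end{thm}

\begin{rem}
The inequality in Theorem \ref{thm:ex} is automatic if $p\le 5$ or $\F\neq\F_p$. Spiess and Yamazaki \cite{SY09} disproved Somekawa's conjecture for a torus over a two-dimensional local field. The closest result to ours is a recent theorem of Hiranouchi \cite{Hir26}. By comparing the images of $s_p$ and $s_{p^2}$, he shows that $s_p$ can have a kernel for the self-product of a curve with \emph{supersingular} reduction. The class in Theorem \ref{thm:ex} (ii) is killed by every $s_N$, so a different invariant is needed to detect it. Parimala and Suresh \cite{PS95} found a surface with bad reduction whose zero-cycles are not detected by the Brauer group. For injectivity theorems away from $p$, including results on K3 surfaces, see Esnault and Wittenberg \cite{EW16}.
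\end{rem}

The invariant is constructed in Section \ref{sec:AV}, for ordinary abelian varieties of any dimension. The \'etale part of a Kummer cocycle is unramified. We keep track of this at the level of cochains when we form the cup product, and we prove that the resulting symbol satisfies Weil reciprocity. This computes $K(k;A,B)$ modulo divisible elements whenever the reductions of $A$ and $B$ have no common isogeny factor (Theorem \ref{thm:AV}). In Section \ref{sec:EC} we show that an isogeny between the reductions of two elliptic curves imposes a further relation, and we deduce the two theorems above.

\subsection*{Notation}
For a finite extension $K/k$ we use the following notation:
\begin{itemize}
\item $\mathcal{O}_K$, $U_K$, $\F_K$: the valuation ring, its unit group and its residue field,
\item $G_K\supset I_K$: the absolute Galois group and the inertia group,
\item $\inv_K\colon H^2(K,\mu_N)\hookrightarrow \Q/\Z$: the invariant map.
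\end{itemize}
We fix a lift $F\in G_k$ of the arithmetic Frobenius. For a finitely generated $\Z_p$-module $L$ with an action of $G_k$, put $L^*=\Hom_{\Z_p}(L,\mu_{p^\infty})$. Local Tate duality identifies $(L^*)^{G_k}$ with the Pontryagin dual of $H^2(k,L)$. A \textbf{character} of an abelian group means a homomorphism to $\Q/\Z$ of finite order.

\section{Preliminaries}\label{sec:pre}

\subsection*{Mackey pairings and Somekawa $K$-groups}
It will be convenient to study the $K$-groups through their characters. In the next definition each of $\mathscr{M}$, $\mathscr{N}$ is an abelian variety over $k$, a commutative formal group over $\Ok$ (evaluated on maximal ideals), or the functor $U\colon K\mapsto U_K$.

\begin{dfn}
A \textbf{Mackey pairing} on $\mathscr{M}\times\mathscr{N}$ over $k$ is a family of bilinear maps $\phi_K\colon \mathscr{M}(K)\times\mathscr{N}(K)\to\Q/\Z$, indexed by the finite extensions $K/k$, which satisfies the \textbf{projection formulas}
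\[
\phi_L(a',b)=\phi_K(N_{L/K}a',b),\qquad \phi_L(a,b')=\phi_K(a,N_{L/K}b')
\]
for every $k$-embedding $K\to L$, where $a,b$ are defined over $K$ and $a',b'$ over $L$.
\end{dfn}

Let $A,B$ be abelian varieties over $k$. By the definition of $K(k;A,B)$ in \cite{Som90}, a homomorphism $K(k;A,B)\to\Q/\Z$ is the same thing as a Mackey pairing on $A\times B$ which satisfies \textbf{Weil reciprocity}. This means that, for every smooth projective connected curve $C$ over $k$ with morphisms $f\colon C\to A$ and $g\colon C\to B$, the function
\[
P\mapsto \phi_{k(P)}(f(P),g(P))
\]
on closed points, extended linearly, vanishes on principal divisors. The Galois symbol sends $\{a,b\}_{K/k}$ to $\Cor_{K/k}(\delta a\cup\delta b)$, where $\delta$ is the Kummer map. By duality, the characters which factor through $s_{p^n}$ are exactly the pairings
\begin{equation}\label{eq:galois}
\phi_K(a,b)=\inv_K e(\delta a\cup\delta b),\qquad e\in\Hom_{G_k}(A[p^n]\otimes B[p^n],\mu_{p^n}).
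\end{equation}

\subsection*{Ordinary reduction}
Let $A$ be an abelian variety over $k$ with good ordinary reduction. We write $\mathscr{A}$, $\ol{A}$ and $\wh{A}$ for its N\'eron model, its reduction and its formal group, and we put $A_n=A[p^n]$. There is an exact sequence of free $\Z/p^n$-modules
\[
0\to A_n^{\circ}\to A_n\to A_n^{\et}\to 0,\qquad A_n^\circ=\wh{A}[p^n],\quad A_n^{\et}=\ol{A}[p^n](\ol{\F}).
\]
The modules $A_n^{\et}$ and $(A_n^\circ)^*\simeq (A^\vee)_n^{\et}$ are unramified. We say that $K$ is \textbf{adapted} to $A_n$ if $G_K$ acts trivially on both of them.

The norm $\wh{A}(L)\to\wh{A}(K)$ is surjective if $L/K$ is tame. For an unramified extension this follows from the surjectivity of the trace on the graded pieces, and for an extension of degree prime to $p$ it holds because $\wh{A}(K)$ is a $\Z_p$-module. Together with Lang's theorem, this shows that $A(L)\to A(K)$ is surjective if $L/K$ is unramified.

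\begin{lem}\label{lem:unit}
Let $\mathscr{T}$ be a formal torus of dimension $g$ over $\Ok$, for instance $\wh{A}$. Suppose that $G_K$ acts trivially on $\mathscr{T}[p^n]^*$, and choose a basis of this module. Then the Kummer map
\[
\delta^\circ\colon \mathscr{T}(K)/p^n\hookrightarrow H^1(K,\mathscr{T}[p^n])\simeq (K^\times/p^n)^{\oplus g}
\]
has image $(U_K/p^n)^{\oplus g}$.
\end{lem}
\begin{proof}
Over $\mathcal{O}_K$ the group scheme $\mathscr{T}[p^n]$ is $\mu_{p^n}^{\oplus g}$, and the fibers of $p^n$ are flat torsors under it. Hence the image lies in $H^1_{\fl}(\mathcal{O}_K,\mu_{p^n})^{\oplus g}=(U_K/p^n)^{\oplus g}$. This group and $\mathscr{T}(K)/p^n$ both have order $(p^{n[K:\Q_p]}\,\#\mu_{p^n}(K))^g$.
\end{proof}

We call the elements of this image \textbf{unit classes}. By local class field theory, their annihilator in $H^1(K,\mathscr{T}[p^n]^*)$ consists of the unramified homomorphisms.

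Let $K$ be adapted to $A_n$. For $x\in A_n$, the cocycle $\kappa_x(\sigma)=\sigma x-x$ on $G_K$ has values in $A_n^\circ$. Choose $\wt{x}\in A(K)$ with the same reduction as $x$. Then $x-\wt{x}$ is a point of the formal group whose $p^n$-th multiple is $-p^n\wt{x}$. Therefore
\begin{equation}\label{eq:kappa}
[\kappa_x]=-\delta^\circ(p^n\wt{x})\quad\text{in } H^1(K,A_n^\circ).
\end{equation}
In particular, $[\kappa_x]$ is a unit class.

From now on, $B$ denotes a second abelian variety over $k$ with good ordinary reduction.

\begin{lem}[{\textit{cf.}\ \cite[Section 3]{RS00}}]\label{lem:formal}
Let $\phi$ be a Mackey pairing on $A\times B$ killed by an integer $N\ge 1$. If $\phi$ vanishes on $\wh{A}\times\wh{B}$, then $\phi=0$. In particular, $\phi=0$ if $p\nmid N$.
\end{lem}
\begin{proof}
Let $a\in A(K)$ and $b\in B(K)$. Over a finite unramified extension $K'/K$ we can write $b=b^\circ+Nb'$ with $b^\circ\in\wh{B}(K')$. If $a=N_{K'/K}a'$, then $\phi_K(a,b)=\phi_{K'}(a',b^\circ)$. Over a further unramified extension $K''$ we write $a'=a^\circ+Na''$ with $a^\circ\in\wh{A}(K'')$, and $b^\circ=N_{K''/K'}b''$ with $b''\in\wh{B}(K'')$. Then $\phi_K(a,b)=\phi_{K''}(a^\circ,b'')$. For the last assertion, note that $\wh{A}(K'')$ is $N$-divisible if $p\nmid N$.
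\end{proof}

\subsection*{Pairings on formal groups}
The first half of the next proof is essentially \cite[Lemma 4.2.1]{RS00}. The second half uses a root of unity to control all levels at once. This device, combined with a preliminary unramified extension, is used in \cite[Section 3]{GH23}; see also \cite{GL22}.

\begin{lem}\label{lem:hilbert}
Assume that $\mu_p\subset k$, that $\mu_{p^\infty}(k)=\mu_{p^\infty}(k^{\ur})$ and that $k\ne\Q_2$. Then every Mackey pairing on $U\times U$ killed by $p^n$ has the form $\inv_K\lambda(u\cup w)$ for a unique $\lambda\in\Hom_{G_k}(\mu_{p^n}^{\otimes2},\mu_{p^n})$.
\end{lem}
\begin{proof}
\textbf{(The case $n=1$)} Fix an isomorphism $\mu_p^{\otimes 2}\simeq\mu_p$, and let $h_K$ be the resulting Hilbert symbol. Let $\phi$ be a Mackey pairing killed by $p$. If $u,w\in U_K$ and $h_K(u,w)=0$, then $w$ is the norm of a unit of $K(\sqrt[p]{u})$, so that $\phi_K(u,w)=0$. Thus the linear form $\phi_K(u,-)$ on $U_K/p$ is a multiple of $h_K(u,-)$ for each $u$. An endomorphism for which every vector is an eigenvector is a scalar. Hence $\phi_K=c_Kh_K$ for some $c_K\in\F_p$.

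Put $d=[K:\Q_p]\ge2$. The form $h_K$ is nondegenerate on the space $K^\times/p$ of dimension $d+2$, so it has rank at least $d$ on $U_K/p$. If $L/K$ is cyclic of prime degree, the image of $N_{L/K}U_L$ has codimension at most one in $U_K/p$. There are therefore $u\in U_K$ and $w\in U_L$ with $h_L(u,w)=h_K(u,N_{L/K}w)\neq0$. The projection formula gives $c_L=c_K$. As local Galois groups are solvable, $c_K$ does not depend on $K$.

\sn\textbf{(The general case)} Let $\zeta$ generate $\mu_{p^\infty}(k)$, and let $p^v$ be its order. The extension $k(\sqrt[p]{\zeta})/k$ is ramified, so $h_k(\zeta,u)\ne0$ for some $u\in U_k$. Let $\mathscr{P}$ be the group of Mackey pairings killed by $p^n$. By the first case, the map $\phi\mapsto\phi_k(\zeta,u)$ is injective on $\mathscr{P}[p]$, and hence on $\mathscr{P}$. Thus $\#\mathscr{P}\le p^{\min(n,v)}$. The group $\Hom_{G_k}(\mu_{p^n}^{\otimes2},\mu_{p^n})$ is cyclic of order $p^{\min(n,v)}$, and its elements of order $p$ give nonzero multiples of $h$. So it maps bijectively onto $\mathscr{P}$.
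\end{proof}

\begin{prop}\label{prop:formal}
Let $k$ be arbitrary, and let $\phi$ be a Mackey pairing on $\wh{A}\times\wh{B}$ killed by $p^n$. There is a unique $\lambda^\circ\in\Hom_{G_k}(A_n^\circ\otimes B_n^\circ,\mu_{p^n})$ such that
\begin{equation}\label{eq:lambda}
\phi_K(a,b)=\inv_K\lambda^\circ(\delta^\circ a\cup\delta^\circ b)
\end{equation}
for all finite extensions $K/k$ and all $a\in\wh{A}(K)$, $b\in\wh{B}(K)$.
\end{prop}
\begin{proof}
Let $k'$ be the composite of $k(\mu_p)$ and a finite unramified extension of $k$. Take it so large that it is adapted to $A_n$ and $B_n$ and satisfies the hypotheses of Lemma \ref{lem:hilbert}. Over $k'$, Lemma \ref{lem:unit} identifies $\wh{A}/p^n$ and $\wh{B}/p^n$ with sums of copies of $U/p^n$, compatibly with norms and restrictions. So there is a unique $G_{k'}$-equivariant $\lambda^\circ$ which satisfies \eqref{eq:lambda} for all $K\supset k'$. Since $\phi$ is invariant under $k$-isomorphisms of fields, uniqueness shows that $\lambda^\circ$ is $G_k$-equivariant. Now both sides of \eqref{eq:lambda} are Mackey pairings over $k$. They agree for every $K$, because $Kk'/K$ is tame and $a$ is a norm from $\wh{A}(Kk')$.
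\end{proof}

\section{Abelian varieties}\label{sec:AV}
In this section $A$ and $B$ are abelian varieties over $k$ with good ordinary reduction. We consider the filtration $M^2\subset M^1\subset M$ given by
\begin{itemize}
\item $M=T_pA\otimes T_pB$,
\item $M^1=T_pA^\circ\otimes T_pB+T_pA\otimes T_pB^\circ$,
\item $M^2=T_pA^\circ\otimes T_pB^\circ$,
\end{itemize}
where $T_pA^\circ=\varprojlim_n A_n^\circ$. The two summands of $M^1$ intersect in $M^2$, and $M/M^1=T_pA^{\et}\otimes T_pB^{\et}$.

Let $\phi$ be a character of $K(k;A,B)$. By Lemma \ref{lem:formal}, it is killed by some $p^n$ and it is determined by the map $\lambda^\circ$ of Proposition \ref{prop:formal}. As an element of $(M^2)^*$, this map does not depend on $n$. In this way the character group of $K(k;A,B)$ is identified with a subgroup
\[
\Lambda\subset \Hom_{G_k}(M^2,\mu_{p^\infty}).
\]
The group on the right is finite, since $I_k$ acts on $(M^2)^*$ by the inverse of the cyclotomic character. So the order of $K(k;A,B)/N$ is bounded. We recover the fact that $K(k;A,B)$ is the direct sum of a divisible group and a finite group $K(k;A,B)_{\fin}$ (\cite[Lemma 3.4.4, Theorem 4.5]{RS00}), and this finite group is dual to $\Lambda$. Let
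\[
\Lambda^1=\img\big(\Hom_{G_k}(M^1,\mu_{p^\infty})\to\Hom_{G_k}(M^2,\mu_{p^\infty})\big).
\]

\begin{thm}\label{thm:AV}
\begin{enumerate}
\item We have $\Lambda^1\subset\Lambda$. Equivalently, there is a natural surjection
\[
K(k;A,B)_{\fin}\twoheadrightarrow\img\big(H^2(k,M^2)\to H^2(k,M^1)\big).
\]
\item If $\Hom_{\F}(\ol{A},\ol{B})=0$, then $\Lambda^1=\Lambda$, and the surjection in $(\mathrm{i})$ is bijective.
\item The character given by $\lambda^\circ\in\Lambda$ factors through $s_{p^n}$ if and only if $\lambda^\circ$ extends to a $G_k$-homomorphism $M\to\mu_{p^n}$.
\end{enumerate}
\end{thm}

Assertion (iii) is immediate, because the character \eqref{eq:galois} corresponds to $e|_{M^2}$. We first prove the inclusion $\Lambda\subset\Lambda^1$ in (ii), and then turn to (i).

\subsection*{The upper bound}

\begin{lem}\label{lem:upper}
Let $\lambda^\circ\in\Lambda$ be killed by $p^n$.
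\begin{enumerate}
\item Every linear extension $\lambda_1\colon A_n^\circ\otimes B_n\to\mu_{p^n}$ of $\lambda^\circ$ is $I_k$-equivariant.
\item If $\Hom_{\F}(\ol{A},\ol{B})=0$, then $\lambda^\circ\in\Lambda^1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\phi$ be the corresponding character, and let $K/k$ be an unramified extension adapted to $A_n$ and $B_n$. Regard $\lambda_1$ as a map $B_n\to(A_n^\circ)^*$. For $y\in B_n$ and $\sigma\in G_K$ we have $\lambda_1(\sigma y)-\lambda_1(y)=\lambda^\circ(\kappa_y(\sigma))$. By \eqref{eq:kappa},
\[
\inv_K\lambda^\circ(\delta^\circ a\cup\kappa_y)=-\phi_K(a,p^n\wt{y})=0\qquad\text{for all }a\in\wh{A}(K).
\]
So the homomorphism $\lambda^\circ\circ\kappa_y\colon G_K\to(A_n^\circ)^*$ annihilates the unit classes. Hence it vanishes on $I_K=I_k$.

\sn(ii) The difference $F\lambda_1-\lambda_1$ lies in the unramified divisible module
\[
D=(T_pA^\circ\otimes T_pB^{\et})^*\simeq\Hom(T_pB^{\et},T_p(A^\vee)^{\et})\otimes\Q_p/\Z_p.
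\]
The eigenvalues of $F$ on $T_pB^{\et}$ and on $T_p(A^\vee)^{\et}$ are the unit roots of the Frobenius polynomials of $\ol{B}$ and $\ol{A}$. By Tate's theorem \cite{Tat66} these polynomials are coprime, so $F-1$ is surjective on $D$. After adding an element of $D$ to $\lambda_1$, we obtain a $G_k$-equivariant extension of $\lambda^\circ$ to $T_pA^\circ\otimes T_pB$. By symmetry there is also one to $T_pA\otimes T_pB^\circ$. The two extensions agree on $M^2$, so they define a map on $M^1$.
\end{proof}

\subsection*{Cochains with unramified reduction}
The following construction is modeled on the way local conditions are imposed in a Selmer complex (\cite{Nek06}). Let $\pi$ be a profinite group with a closed normal subgroup $\iota$, and put $\ol{\pi}=\pi/\iota$. Let
\[
0\to W'\to W\to Q\to0
\]
be an exact sequence of finite $\pi$-modules such that $\iota$ acts trivially on $Q$. The continuous cochains of $\pi$ with values in $W$ whose images in $Q$ are inflated from $\ol{\pi}$ form a complex. We denote its cohomology by $H^j_\iota(\pi,W)$. There is a long exact sequence
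\begin{equation}\label{seq:long}
\cdots\to H^j(\pi,W')\to H^j_\iota(\pi,W)\to H^j(\ol{\pi},Q)\xrightarrow{\partial}H^{j+1}(\pi,W')\to\cdots,
\end{equation}
where $\partial$ is the inflation followed by the usual connecting map. There is no condition on $0$-cochains. Thus $H^1_\iota(\pi,W)$ is the subgroup of $H^1(\pi,W)$ of the classes whose images come from $H^1(\ol{\pi},Q)$.

These groups are functorial in the pair $(\pi,\iota)$ and in the surjection $W\to Q$. The cup product of cochains pairs the groups attached to $W_1\to Q_1$ and $W_2\to Q_2$ into those attached to $W_1\otimes W_2\to Q_1\otimes Q_2$. Let $\pi'\subset\pi$ be an open subgroup which \emph{contains} $\iota$. The Shapiro map
\[
H^j_\iota(\pi,W\otimes\Z[\pi/\pi'])\to H^j_\iota(\pi',W)
\]
is bijective by \eqref{seq:long} and the five lemma. The augmentation $\Z[\pi/\pi']\to\Z$ therefore defines a corestriction, which is compatible with \eqref{seq:long}. The projection formula and the double coset formula hold for it, since they come from identities between maps of modules. For $\pi=G_K$ we always take $\iota=I_K$, and we write $H^j_\iota(K,W)$. So corestriction is available for unramified extensions.

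\subsection*{The refined symbol}
Fix a $G_k$-homomorphism $\lambda\colon M^1\to\mu_{p^n}$, and abbreviate $\mu_{p^n}$ to $\mu$. Pushing out $M/p^n$ along $\lambda$, we obtain an exact sequence of $G_k$-modules
\begin{equation}\label{seq:W}
0\to\mu\to W\to Q\to0,\qquad Q=A_n^{\et}\otimes B_n^{\et},
\end{equation}
together with a pairing $A_n\otimes B_n\to W$ which extends $\lambda$.

\begin{lem}\label{lem:H2}
For every finite extension $K/k$, the map $\partial\colon H^1(\F_K,Q)\to H^2(K,\mu)$ is zero. Consequently, $H^2(K,\mu)\to H^2_\iota(K,W)$ is bijective.
\end{lem}
\begin{proof}
The second assertion follows from the first and \eqref{seq:long}, as $H^2(\F_K,Q)=0$. Corestriction is surjective on $H^1$ of finite fields. To prove the first assertion, we may therefore replace $K$ by an unramified extension adapted to $A_n$ and $B_n$. Then $H^1(\F_K,Q)$ is generated by the classes $\chi\cup z$, where $\chi\colon G_K\to\Z/p^n$ is unramified and $z\in Q$ is the image of some $x\otimes y$ with $x\in A_n$ and $y\in B_n$. It is enough to show that the image of $z$ under $H^0(K,Q)\to H^1(K,\mu)$ is a unit class. This image is represented by
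\[
\sigma\mapsto\lambda(\sigma x\otimes\sigma y-x\otimes y)=\lambda(\kappa_x(\sigma)\otimes\sigma y)+\lambda(x\otimes\kappa_y(\sigma)).
\]
The map $B_n\to(A_n^\circ)^*$ defined by $\lambda$ is equivariant, and $G_K$ acts trivially on its target. So we may replace $\sigma y$ by $y$ in the first term on the right. The two terms are then the images of $\kappa_x$ and $\kappa_y$ under fixed elements of $(A_n^\circ)^*$ and $(B_n^\circ)^*$. Both are unit classes by \eqref{eq:kappa}.
\end{proof}

By this lemma, $\inv_K$ is defined on $H^2_\iota(K,W)$. The Kummer class of a point $a\in A(K)$ lies in $H^1_\iota(K,A_n)$, where we use the surjection $A_n\to A_n^{\et}$, and the same holds for $B$.

\begin{dfn}
The \textbf{refined symbol} attached to $\lambda$ is the family of bilinear maps
\[
\phi^\lambda_K(a,b)=\inv_K(\delta a\cup\delta b),\qquad a\in A(K),\ b\in B(K),
\]
where the cup product is taken in $H^2_\iota(K,W)$.
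\end{dfn}

If $b\in\wh{B}(K)$, its Kummer cocycle can be chosen with values in $B_n^\circ$. The product cochain then has values in $\mu$, and
\begin{equation}\label{eq:half}
\phi_K^\lambda(a,b)=\inv_K\lambda(\delta a\cup\delta^\circ b)
\end{equation}
is given by an ordinary cup product. A similar formula holds if $a\in\wh{A}(K)$.

\begin{lem}\label{lem:PF}
The refined symbol is a Mackey pairing.
\end{lem}
\begin{proof}
Write $\phi=\phi^\lambda$. The projection formulas hold for unramified extensions, by the properties of corestriction noted above. Let $L/K$ be arbitrary, and let $a\in A(L)$ and $b\in B(K)$. Choose an unramified extension $K'/K$ over which $b=b^\circ+p^nb'$ with $b^\circ\in\wh{B}(K')$. Put $L'=LK'$ and write $a=N_{L'/L}a'$. Using \eqref{eq:half} in the second step, we get
\[
\phi_L(a,b)=\phi_{L'}(a',b^\circ)=\phi_{K'}(N_{L'/K'}a',b^\circ)=\phi_K(N_{L'/K}a',b)=\phi_K(N_{L/K}a,b).
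\]
The other formula is proved in the same way.
\end{proof}

\subsection*{Weil reciprocity}

\begin{lem}\label{lem:lift}
Let $k'/k$ be a finite extension. Every $\eta\in H^1(\F_{k'},Q)$ has a lift $\wt{\eta}\in H^1_\iota(k',W)$ such that $\chi\cup\wt{\eta}=0$ in $H^2_\iota(K,W)$ for all finite extensions $K/k'$ and all $\chi\in H^1(\F_K,\Z/p^n)$.
\end{lem}
\begin{proof}
A lift exists by Lemma \ref{lem:H2}. Let $\chi_0$ generate $H^1(\F_{k'},\Z/p^n)$. The cup product of $\chi_0$ with the class of a uniformizer generates $H^2(k',\mu)$. After adding a multiple of that class to $\wt{\eta}$, we may assume that $\chi_0\cup\wt{\eta}=0$. If $K/k'$ is unramified, then
\[
\inv_K(\chi\cup\wt{\eta})=\inv_{k'}(\Cor(\chi)\cup\wt{\eta})=0.
\]
For general $K$, the class $\chi\cup\wt{\eta}$ is the restriction of a class of the same form over the maximal unramified subextension of $K/k'$.
\end{proof}

\begin{prop}\label{prop:WR}
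Let $C$ be a smooth projective connected curve over $k$ with morphisms $f\colon C\to A$ and $g\colon C\to B$. There is a class $\beta\in\Br(C)$ such that
\[
\phi^\lambda_{k(P)}(f(P),g(P))=\inv_{k(P)}\beta(P)
\]
for every closed point $P$ of $C$. In particular, $\phi^\lambda$ satisfies Weil reciprocity.
\end{prop}
\begin{proof}
Replacing $k$ by the constant field of $C$, we may assume that $C$ is geometrically connected. Choose a normal projective flat model $\mathscr{C}$ of $C$ over $\Ok$ on which $f$ and $g$ extend to morphisms to the N\'eron models. Put $\pi=\pi_1(C)$ and $\ol{\pi}=\pi_1(\mathscr{C})$. As $\mathscr{C}$ is normal, the map $\pi\to\ol{\pi}$ is surjective. Let $\iota$ be its kernel. A closed point $P$ with residue field $K$ extends to an $\mathcal{O}_K$-point of $\mathscr{C}$, so it gives a map of pairs $(G_K,I_K)\to(\pi,\iota)$. We write $c\mapsto c(P)$ for the induced map $H^2_\iota(\pi,W)\to H^2_\iota(K,W)$.

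The pullback along $f$ of the covering $p^n\colon A\to A$ gives a class $x\in H^1(\pi,A_n)$. This class lies in $H^1_\iota(\pi,A_n)$, because the isogeny $\mathscr{A}/\mathscr{A}[p^n]^\circ\to\mathscr{A}$ induced by $p^n$ is \'etale. In the same way $g$ gives $y\in H^1_\iota(\pi,B_n)$. The class $c=x\cup y\in H^2_\iota(\pi,W)$ satisfies
\[
\inv_{k(P)}c(P)=\phi^\lambda_{k(P)}(f(P),g(P)).
\]

\sn\textbf{Claim.} \emph{Every element of $H^2(\ol{\pi},Q)$ is the image of a class $c'\in H^2_\iota(\pi,W)$ such that $c'(P)=0$ for all closed points $P$.}

\smallskip
Let us first apply the claim to the image of $c$. By \eqref{seq:long}, the difference $c-c'$ comes from a class in $H^2(\pi,\mu)$. The image $\beta$ of that class under $H^2(\pi,\mu)\to H^2_{\et}(C,\mu)\to\Br(C)$ has the required values, by Lemma \ref{lem:H2}. Evaluation of a Brauer class vanishes on principal divisors (\cite{Lic69}), and the proposition follows.

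It remains to prove the claim. The group $\ol{\pi}$ is the fundamental group of the special fiber of $\mathscr{C}$, which is geometrically connected. So we have an exact sequence
\[
1\to\Delta\to\ol{\pi}\to G_{\F}\to1,
\]
where $\Delta$ is the fundamental group of a proper connected curve over $\ol{\F}$. Such a curve has $H^2_{\et}(-,\F_p)=0$ by the Artin--Schreier sequence, and so do its finite \'etale coverings. Hence $\mathrm{cd}_p\,\Delta\le1$ and $\mathrm{cd}_p\,\ol{\pi}\le2$.

Choose a finite unramified extension $k'/k$ such that $G_{\F_{k'}}$ acts trivially on $Q$ and on the finite group $H^1(\Delta,\Z/p^n)$. Let $\pi'\subset\pi$ and $\ol{\pi}'\subset\ol{\pi}$ be the corresponding open subgroups. The Hochschild--Serre spectral sequence gives a surjection $H^1(\ol{\pi}',\Z/p^n)\to H^1(\Delta,\Z/p^n)$ and isomorphisms
\[
H^2(\ol{\pi}',Q)\simeq H^1(\F_{k'},H^1(\Delta,Q))\simeq H^1(\Delta,\Z/p^n)\otimes H^1(\F_{k'},Q).
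\]
Since the spectral sequence is multiplicative, $H^2(\ol{\pi}',Q)$ is generated by the products $\gamma\cup\eta$ with $\gamma\in H^1(\ol{\pi}',\Z/p^n)$ and $\eta\in H^1(\F_{k'},Q)$. The corestriction $H^2(\ol{\pi}',Q)\to H^2(\ol{\pi},Q)$ is surjective, as $\mathrm{cd}_p\,\ol{\pi}\le2$. Thus it is enough to lift $\Cor(\gamma\cup\eta)$.

Take $\wt{\eta}$ as in Lemma \ref{lem:lift}, pull it back to $\pi'$, and put $c'=\Cor(\gamma\cup\wt{\eta})$. By the double coset formula, $c'(P)$ is the sum of the corestrictions of the classes $\gamma(P')\cup\wt{\eta}$, where $P'$ runs over the points of $C_{k'}$ above $P$. Each $\gamma(P')$ is unramified, so all these classes vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AV}]
By Lemma \ref{lem:PF} and Proposition \ref{prop:WR}, the refined symbol $\phi^\lambda$ is a character of $K(k;A,B)$. By \eqref{eq:half}, the corresponding element of $\Lambda$ is $\lambda|_{M^2}$. This proves $\Lambda^1\subset\Lambda$, and local Tate duality gives the second form of (i). Assertion (ii) now follows from Lemma \ref{lem:upper} (ii).
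\end{proof}

\section{Elliptic curves}\label{sec:EC}
Let $E_1,E_2$ be elliptic curves over $k$ with good ordinary reduction. We use the following notation:
\begin{itemize}
\item $\varepsilon\colon G_k\to\Z_p^\times$: the cyclotomic character,
\item $\psi_i$: the unramified character by which $G_k$ acts on $T_pE_i^{\et}$,
\item $\alpha_i=\psi_i(F)$: the unit root of the Frobenius polynomial of $\ol{E}_i$.
\end{itemize}
The group $G_k$ acts on $T_pE_i^\circ$ by $\varepsilon\psi_i^{-1}$. The Frobenius trace of $\ol{E}_i$ is congruent to $\alpha_i$ modulo $p$. By \cite{Tat66}, the two reductions are isogenous over $\F$ if and only if $\psi_1=\psi_2$.

\subsection*{Isogenous reductions}
The next proof applies Weil reciprocity to a curve whose reduction contains the graph of an isogeny. Such graphs in the special fiber also play a central role in the work of Mildenhall \cite{Mil92} and Spiess \cite{Spi99} on products of elliptic curves.

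\begin{prop}\label{prop:isog}
For $(A,B)=(E_1,E_2)$ we always have $\Lambda=\Lambda^1$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:AV}, we may assume that $\psi_1=\psi_2$, and we have to show that $\Lambda\subset\Lambda^1$. Let $\phi$ be a character of $K(k;A,B)$ killed by $p^n$, and let $\lambda_1\colon A_n^\circ\otimes B_n\to\mu=\mu_{p^n}$ be a linear extension of its $\lambda^\circ$. By Lemma \ref{lem:upper} (i), the map $\lambda_1$ is $I_k$-equivariant. We will show that
\[
\nu=F\lambda_1-\lambda_1\in(A_n^\circ\otimes B_n^{\et})^*
\]
is zero. Then $\lambda_1$ is $G_k$-equivariant, and the same argument with $A$ and $B$ interchanged gives $\lambda^\circ\in\Lambda^1$. The action of $G_k$ on $(A_n^\circ\otimes B_n^{\et})^*\simeq\Z/p^n$ is trivial. So an unramified extension of $k$ multiplies $\nu$ by its degree, and we are free to make such an extension of degree prime to $p$.

\sn\textbf{(Construction of a curve)} Put $\mathscr{A}'=\mathscr{A}/\mathscr{A}[p^n]^\circ$, with generic fiber $A'$. Let $V\colon A'\to A$ be the isogeny whose composite with $A\to A'$ is $p^n$. Let $\mathscr{B}$ be the N\'eron model of $B$, and put $\mathscr{Z}=\mathscr{A}'\times\mathscr{B}$, with generic fiber $Z$ and special fiber $\ol{Z}$. The $p$-divisible groups of $\ol{A}'$ and $\ol{B}$ are isomorphic over $\F$, as each is the product of the \'etale group with character $\psi_1$ and its dual. By Tate's theorem at $p$ (\cite{WM71}),
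\[
\Hom_{\F}(\ol{A}',\ol{B})\otimes\Z_p\simeq\Hom_{\F}(\ol{A}'[p^\infty],\ol{B}[p^\infty]).
\]
Hence there is an isogeny $\ol{A}'\to\ol{B}$ of degree prime to $p$. Let $\Gamma\subset\ol{Z}$ be its graph. It has self-intersection zero in $\ol{Z}$.

Let $\mathscr{H}$ be the $p^n$-th power of a sufficiently ample line bundle on $\mathscr{Z}$, and let $\ol{H}$ be its restriction to $\ol{Z}$. We may assume that $\ol{H}$ and $\ol{H}(-\Gamma)$ are very ample and that all sections of $\ol{H}$ lift to $\mathscr{H}$. After an unramified extension of large degree prime to $p$, Bertini's theorem gives a smooth geometrically connected curve $\Gamma'\in|\ol{H}(-\Gamma)|$ transversal to $\Gamma$. Lift the equation of $\Gamma+\Gamma'$ to a section $s$ of $\mathscr{H}$, and let $\varpi$ be a uniformizer of $k$. At a point $z\in\Gamma\cap\Gamma'$ we have, in a local trivialization, $s\equiv c_z\varpi$ modulo $\mathfrak{m}_{\mathscr{Z},z}^2$ for some $c_z\in\F(z)$. Since $\F$ is large, there is a section $t$ of $\mathscr{H}$ with $t(z)\neq-c_z$ for all these points.

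The divisor $\mathscr{C}=\{s+\varpi t=0\}$ is then regular and flat over $\Ok$, with special fiber $\Gamma+\Gamma'$. Its generic fiber $C$ is smooth and geometrically connected. On $\mathscr{C}$ we have
\[
-\Gamma\cdot\Gamma=\Gamma\cdot\Gamma'=\deg(\ol{H}|_\Gamma)\equiv0\pmod{p^n}.
\]
For every finite unramified extension $k'/k$, extending a line bundle to the model and taking its degree on $\Gamma$ therefore gives a well-defined $F$-invariant homomorphism
\[
\deg_\Gamma\colon\Pic(C_{k'})\to\Z/p^n.
\]

\sn\textbf{(A line bundle attached to $\nu$)} Let $x\in H^1_{\fl}(\mathscr{A}',\mathscr{A}[p^n]^\circ)$ be the class of the torsor $\mathscr{A}\to\mathscr{A}'$. Let $y\in H^1_{\fl}(\mathscr{B},\mathscr{B}[p^n])$ be the class of $p^n\colon\mathscr{B}\to\mathscr{B}$, and let $y^{\et}$ be its image with coefficients in $\mathscr{B}[p^n]^{\et}$. We pull these classes back to $\mathscr{Z}$. The element $\nu$ is a map of unramified modules $B_n^{\et}\to(A_n^\circ)^*$, so it defines a pairing of group schemes $\mathscr{A}[p^n]^\circ\times\mathscr{B}[p^n]^{\et}\to\mu$. Put
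\[
\xi=\nu(x\cup y^{\et})\in H^2_{\fl}(\mathscr{Z},\mu).
\]
The Brauer group of a regular proper flat curve over $\Ok$ is zero (\cite[Theorem 10.3.1]{CTS21}). So $\xi|_{\mathscr{C}}=c_1(\mathscr{L})$ for some $\mathscr{L}\in\Pic(\mathscr{C})$.

Over $\ol{\F}$, identify $\mathscr{A}[p^n]^\circ$ with $\mu$ and $\mathscr{B}[p^n]^{\et}$ with $\Z/p^n$. Then $x$ generates $H^1_{\fl}(\Gamma_{\ol{\F}},\mu)=\Pic(\Gamma_{\ol{\F}})[p^n]$, which is the kernel of the isogeny dual to $\ol{A}\to\ol{A}'\simeq\Gamma$. The class $y^{\et}$ generates $H^1(\Gamma_{\ol{\F}},\Z/p^n)$, because $\Gamma\to\ol{B}$ has degree prime to $p$. The cup product of these two groups with values in $H^2_{\fl}(\Gamma_{\ol{\F}},\mu)=\Z/p^n$ is perfect (\cite{AM76}). It follows that
\begin{equation}\label{eq:degnu}
\nu=0\quad\Longleftrightarrow\quad\deg_\Gamma(\mathscr{L}|_C)=0.
\end{equation}

\sn\textbf{(Use of reciprocity)} Choose a finite unramified extension $k'/k$ such that $\lambda_1$ is $G_{k'}$-equivariant, and put $\beta=\lambda_1(x\cup y)\in H^2_{\et}(Z_{k'},\mu)$. Since $x\cup y$ is defined over $k$, we have $F\beta-\beta=\xi|_{Z_{k'}}$. Moreover,
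\begin{equation}\label{eq:beta}
\inv_K\beta(a,b)=\phi_K(Va,b)\qquad (K\supset k',\ a\in A'(K),\ b\in B(K)).
\end{equation}
Indeed, both sides are Mackey pairings on $A'\times B$ over $k'$. They agree on the formal groups by \eqref{eq:lambda}, since $x(a)=\delta^\circ(Va)$ there. So Lemma \ref{lem:formal} applies.

By Weil reciprocity, the function $P=(a,b)\mapsto\phi_{k(P)}(Va,b)$ defines a character of $\Pic(C)/p^n$. Lichtenbaum's duality theorem \cite{Lic69} identifies $\Br(C)[p^n]$ with the dual of $\Pic(C)/p^n$. So this character is given by a class $\beta_0\in H^2_{\et}(C,\mu)$. By \eqref{eq:beta}, the class $\beta-\beta_0$ vanishes at every closed point of $C_{k'}$. By Lichtenbaum's theorem over $k'$, it has trivial image in $\Br(C_{k'})$. Thus $\beta-\beta_0=c_1(L)$ for some $L\in\Pic(C_{k'})$. Applying $F-1$, we obtain
\[
\mathscr{L}|_{C_{k'}}=FL-L\quad\text{in }\Pic(C_{k'})/p^n.
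\]
Hence $\deg_\Gamma(\mathscr{L}|_C)=0$, and $\nu=0$ by \eqref{eq:degnu}.
\end{proof}

\subsection*{Proof of the main theorem}
By means of the Weil pairing on $E_2$ we identify
\begin{equation}\label{eq:Weil}
M^*=\Hom(T_pE_1,E_2[p^\infty]),\qquad (M^2)^*=\Hom(T_pE_1^\circ,E_2[p^\infty]^{\et}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The group $\Lambda^1$ is cyclic. By Proposition \ref{prop:isog}, we have to show that it contains an element of order $p^n$ if and only if (a) and (b) hold. By \eqref{eq:Weil}, an invariant element $\lambda^\circ\in(M^2)^*$ of order $p^n$ is the same thing as an isomorphism as in (a). Suppose that one is given, and put
\[
D=(T_pE_1^{\et}\otimes T_pE_2^\circ)^*\simeq(\Q_p/\Z_p)(\psi_2\psi_1^{-1}).
\]
Then $\lambda^\circ$ identifies $\Hom(E_1[p^n]^{\et},E_1[p^n]^\circ)$ with $D[p^n]$. The obstruction to extending $\lambda^\circ$ equivariantly to $T_pE_1\otimes T_pE_2^\circ$ is the image of the class of \eqref{seq:ce}, for $i=1$, under
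\[
H^1(k,D[p^n])\to H^1(k,D).
\]
If $\psi_1=\psi_2$, this map is injective, as the action on $D$ is trivial. If $\psi_1\neq\psi_2$, then $H^1(\F,D)=0$, and $H^1(k,D)$ embeds in $\Hom(I_k,D)$. In that case the kernel consists of the classes which vanish on $I_k$. In both cases the obstruction is zero exactly when the sequence splits over $H$. The symmetric argument applies to $T_pE_1^\circ\otimes T_pE_2$ and $i=2$.

\sn(iii) Let $1\le n\le m$, and let $\lambda^\circ\in\Lambda$ have order $p^n$. It generates the character group of $K(k;E_1,E_2)/p^n$. By Theorem \ref{thm:AV} (iii), the map $s_{p^n}$ is injective if and only if the isomorphism $\lambda^\circ\colon E_1[p^n]^\circ\to E_2[p^n]^{\et}$ is induced by a $G_k$-homomorphism $e\colon E_1[p^n]\to E_2[p^n]$. If both sequences split, such an $e$ exists. Conversely, given $e$, the submodules $e^{-1}(E_2[p^n]^\circ)$ and $e(E_1[p^n]^\circ)$ are complements to the connected parts.

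\sn(ii) The sequences \eqref{seq:ce} split over $G_k$ for all $n\le m$. For equal traces this is (b). For incongruent traces it follows from (b) and the vanishing of $H^1(\F,D[p^n])$. By (iii), a character of order $p^n$ factors through $s_{p^n}$, and hence through $s_{p^r}$ for all $r\ge n$. So all the maps $s_{p^r}$ are injective. This suffices by (i).
\end{proof}

\subsection*{Cycles orthogonal to the Brauer group}
We recall the form of Serre--Tate theory that we need (\cite[Appendix]{Mes72}, \cite[Theorem 2.1]{Kat81}, with Galois descent from $\ol{\F}$ to $\F$). The lifts to $\Ok$ of an ordinary elliptic curve over $\F$ with \'etale character $\psi$ are parametrized by the points $t\in\mathscr{T}(k)$ of the one-dimensional formal torus with Tate module $\Z_p(\varepsilon\psi^{-2})$. Up to sign, the Kummer class of $t$ in $H^1(k,\Z_p(\varepsilon\psi^{-2}))$ is the class of the connected-\'etale sequence of the Tate module of the lift.

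\begin{proof}[Proof of Theorem \ref{thm:ex}]
(i) The integers $1$ and $1-p$ are prime to $p$ and lie in the Hasse interval. So they are the Frobenius traces of ordinary elliptic curves $\ol{E}_1$ and $\ol{E}_2$ over $\F$ (\cite[Theorem 4.1]{Wat69}). We have $\alpha_1\equiv\alpha_2\equiv1\pmod p$ and $\alpha_1\ne\alpha_2$. Let $j\ge1$ be the $p$-adic valuation of $\alpha_1-\alpha_2$.

Let $\mathscr{T}_i$ be the formal torus attached to $\ol{E}_i$. Lemma \ref{lem:unit} gives $\mathscr{T}_i(k)/p\simeq U_k/p$. Choose $t_1\in\mathscr{T}_1(k)$ whose class in $U_k/p$ defines the unramified extension of degree $p$. Choose any $r\in\mathscr{T}_2(k)$, and put $t_2=pr$. Let $E_i$ be the lift with parameter $t_i$. Then $E_1[p]$ is an unramified nonsplit extension of $\F_p$ by $\F_p$, and $E_2[p]$ is a trivial module. The reductions are not isogenous, so $m\ge1$. By Theorem \ref{thm:main}, the group $K(k;E_1,E_2)/p$ has order $p$ and $s_p$ is not injective. Hence $s_p=0$.

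\sn(ii) Here $[k:\Q_p]\ge2$, so $U_k/p$ has dimension at least $3$. Each of the maps
\[
U_k/p\to H^1(I_k,\mu_p)\to H^1(I_k,\mu_{p^\infty})
\]
has a kernel of order $p$; the second kernel is $\mu_{p^\infty}(k^{\ur})/p$. We may therefore choose $r$ with nonzero image in $H^1(I_k,\mu_{p^\infty})$.

Write the action of $G_k$ on $T_pE_i$ as
\[
\rho_i=\begin{pmatrix}\varepsilon\psi_i^{-1}&\kappa_i\\0&\psi_i\end{pmatrix}.
\]
Modulo $p$, the function $\kappa_1$ is a nonzero unramified homomorphism, and $\kappa_2$ is zero. The restriction of $\kappa_i$ to $I_k$ is a cocycle. Its class in $H^1(I_k,\Z_p(1))$ has the form $pu_i$. For $u_2$ we can take a unit multiple of the Kummer class of $r$, and then
\begin{equation}\label{eq:u2}
u_2\otimes p^{-1}\neq0\quad\text{in }H^1(I_k,\mu_{p^\infty}).
\end{equation}

Suppose that $s_{p^n}\neq0$ for some $n$. Then a character of order $p$ factors through $s_{p^n}$. By Theorem \ref{thm:AV} (iii) and \eqref{eq:Weil}, there is a matrix
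\[
e=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
with entries in $\Q_p/\Z_p$ such that $\rho_2e=e\rho_1$ and $c$ has order $p$. The diagonal entries of this equation, evaluated at $F$, give
\[
(\alpha_1-\alpha_2)a=0,\qquad(\alpha_2-\alpha_1)d=\kappa_1(F)c.
\]
So $p^ja=0$, while $p^jd$ has order $p$. The upper right entry, restricted to $I_k$, reads $\kappa_2d-\kappa_1a=(1-\varepsilon)b$. The right-hand side is a coboundary, so
\[
u_2\otimes pd=u_1\otimes pa\quad\text{in }H^1(I_k,\mu_{p^\infty}).
\]
Multiplying by $p^{j-1}$, we obtain $u_2\otimes p^jd=0$. This contradicts \eqref{eq:u2}.

Thus $s_{p^n}=0$ for all $n$. Since $T(X)$ is divisible by the integers prime to $p$, we have $s_N=0$ for all $N$. So all cycle maps vanish on $T(X)$. The Brauer--Manin pairing with $\Br(X)[N]$ factors through the cycle map modulo $N$, and hence $T(X)$ is orthogonal to $\Br(X)$.

\sn(iii) Let $X$ be as in (ii). Let $\wt{X}$ be its blow-up along $X[2]$, and let $\tau\colon\wt{X}\to Y=\wt{X}/\{\pm1\}$ be the quotient map onto the Kummer surface. As $p$ is odd, the same construction over $\Ok$ gives a smooth model of $Y$, whose special fiber is the ordinary K3 surface attached to $\ol{E}_1\times\ol{E}_2$. We identify $\CH_0(\wt{X})=\CH_0(X)$ and $\Br(\wt{X})=\Br(X)$. Take $z\in T(X)$ outside $pT(X)$. By functoriality, $\tau_*z$ is orthogonal to $\Br(Y)$. The involution $-1$ acts trivially on $T(X)=K(k;E_1,E_2)$, so $\tau^*\tau_*z=2z$. As $T(X)$ is a direct summand of $\CH_0(X)$, the class $2z$ is not divisible by $p$. Hence $\tau_*z$ is not divisible by $p$.
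\end{proof}

\subsection*{Products of several curves}

\begin{cor}
Let $X=E_1\times\cdots\times E_d$ be a product of elliptic curves over $k$ with good ordinary reduction. Let $m_{ij}$ be the integer attached to $(E_i,E_j)$ in Theorem \ref{thm:main}. Then the Albanese kernel of $X$ is the direct sum of $\bigoplus_{i<j}\Z/p^{m_{ij}}$ and a divisible group.
\end{cor}
\begin{proof}
The Albanese kernel is the direct sum of the groups $K(k;E_{i_1},\dots,E_{i_r})$ with $i_1<\dots<i_r$ and $r\ge2$ (\cite[Corollary 2.4.1]{RS00}). It remains to show that such a group has no nonzero character $\phi$ if $r\ge3$. The argument of Lemma \ref{lem:formal} shows that $\phi$ is killed by some $p^n$ and is determined by its values on the formal groups. Fix points $a_3,\dots,a_r$ over a finite extension $K/k$. Then $\phi(-,-,a_3,\dots,a_r)$ is a Mackey pairing over $K$, so it is given on the formal groups by a map $\lambda^\circ$ as in Proposition \ref{prop:formal}. This pairing vanishes over all extensions of a field $L$ in which $a_3$ is divisible by $p^n$. The uniqueness in Proposition \ref{prop:formal}, applied over $L$, gives $\lambda^\circ=0$.
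\end{proof}

\begin{rem}
For abelian varieties of higher dimension whose reductions have a common isogeny factor, we have proved only the inclusion $\Lambda^1\subset\Lambda$ of Theorem \ref{thm:AV} (i). To extend the proof of Proposition \ref{prop:isog} to that case, one would need enough curves on the special fiber to replace the graph $\Gamma$.
\end{rem}

\end{document}
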